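\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}_\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of strong-KPP uniqueness]
{A short proof of uniqueness for strong-KPP\\ steady states in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berestycki and Graham proved that a strong-KPP equation on a uniformly smooth domain has at most one positive bounded steady state if $f'(0)$ is separated from the principal eigenvalues of all limits of the domain.
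We give a short proof of their theorem, in every dimension and for Dirichlet, Robin, and Neumann conditions.
The domain is never decomposed: two distinct solutions directly produce a limit domain with nearly critical eigenvalue.
\end{abstract}

\maketitle

\section{Overview and main results}

This note concerns positive bounded solutions of
\begin{equation}\label{eq:main}
  \begin{cases}
    -\Delta u=f(u) & \text{in }\Omega,\\
    \cN u\coloneqq\varrho\,\partial_\nu u+(1-\varrho)u=0 & \text{on }\partial\Omega,
  \end{cases}
\end{equation}
where $\Omega\subset\R^d$ is a possibly unbounded domain with outward normal $\nu$.
The constant $\varrho\in[0,1]$ interpolates between the Dirichlet condition ($\varrho=0$) and the Neumann condition ($\varrho=1$).

\subsection*{Motivation}
On a bounded domain, one compares two solutions $u$ and $v$ by raising the multiple $tv$ until it touches $u$.
On an unbounded domain, the contact may occur at infinity, in a region where both solutions decay, and then it yields no contradiction.
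Berestycki and Graham~\cite{BG} overcame this difficulty under a spectral hypothesis.
They split $\Omega$ into an ``ample'' part, where solutions are comparable, and a ``narrow'' part, where a maximum principle holds.
Our aim is to prove their uniqueness theorem without this construction.

\subsection*{Setup}
We keep the hypotheses of~\cite{BG}.
The reaction $f\colon[0,\infty)\to\R$ is $\cC^{1,\gamma}$ for some $\gamma\in(0,1]$, vanishes at $0$ and $1$, and is negative on $(1,\infty)$.
It is \emph{strong-KPP}, meaning that
\begin{equation}\label{eq:S}\tag{S}
  g(s)\coloneqq f(s)/s\quad\text{is strictly decreasing on }(0,1].
\end{equation}
We extend $g$ continuously by $g(0)=f'(0)$.
The set $\Omega$ is nonempty, open, connected, and uniformly $\cC^{2,\gamma}$ (Definition~\ref{def:smooth}).
Solutions are classical, and by boundary regularity they are $\cC^2$ up to $\partial\Omega$.

The \emph{generalized principal eigenvalue} of a domain $D$ is
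\begin{equation}\label{eq:lambda}
  \lambda(D,\varrho)\coloneqq\sup\big\{\ell\in\R \mid \exists\,\phi\in W^{2,d}_{\loc}(D):\ \phi>0,\ -\Delta\phi\ge\ell\phi,\ \cN\phi\ge0\big\}.
\end{equation}
When $\varrho>0$, the boundary inequality presupposes that $\phi$ is $\cC^1$ up to $\partial D$.
When $\varrho=0$ it imposes nothing beyond $\phi>0$, and \eqref{eq:lambda} is the definition in~\cite{BNV,BR}.

Any sequence of translates $\Omega-y_n$ has a subsequence that converges locally to a uniformly $\cC^{2,\gamma}$ open set $\Omega_\infty$ (Lemma~\ref{lem:domains}).
If $y_n\in\Omega$, the component of $\Omega_\infty$ whose closure contains the origin is called a \emph{connected limit} of $\Omega$.
The \emph{principal limit spectrum} is
\[
  \Sigma(\Omega,\varrho)\coloneqq\{\lambda(\Omega^*,\varrho)\mid\Omega^*\text{ is a connected limit of }\Omega\},
\]
and $\bar\Sigma(\Omega,\varrho)$ is its closure.
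For arbitrary $y_n\in\R^d$, \emph{every} component $\Omega^*$ of $\Omega_\infty$ has its eigenvalue in $\Sigma(\Omega,\varrho)$.
Indeed, if $p\in\Omega^*$, then $y_n+p\in\Omega$ for large $n$, and $\Omega^*-p$ is the connected limit along these points.

\subsection*{Results}
We reprove the main theorem of~\cite{BG}.

\begin{theorem}[Berestycki--Graham]\label{thm:main}
Let $f$ be strong-KPP and $\varrho\in[0,1]$.
If $f'(0)\notin\bar\Sigma(\Omega,\varrho)$, then \eqref{eq:main} has at most one positive bounded solution.
\end{theorem}

The theorem is an immediate consequence of the following statement.

\begin{proposition}\label{prop:main}
If $f$ is strong-KPP and \eqref{eq:main} has two distinct positive bounded solutions, then $\Sigma(\Omega,\varrho)$ meets $[f'(0),f'(0)+\eps]$ for every $\eps>0$.
\end{proposition}

The idea is to overshoot the point of contact.
Suppose $t\coloneqq\inf u/v<1$, and let $t_n\searrow t$.
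Then $(t_nv-u)_+$ is a nonzero bounded subsolution of the linearization of \eqref{eq:main} at $0$.
It may be very small, but a Rayleigh quotient does not see size.
Cutting it off in a cube where it is nearly largest gives a test function with quotient at most $f'(0)+\eps$.
In the limit we obtain a domain $\Omega^*$ with $\lambda(\Omega^*,\varrho)\le f'(0)+\eps$, together with an \emph{interior} point at which the limits of $u$ and $tv$ touch.
By \eqref{eq:S}, they can touch only at height zero.
Thus $u$ vanishes in the limit, which forces $\lambda(\Omega^*,\varrho)\ge f'(0)$.

The proof in~\cite{BG} builds the ample--narrow decomposition from a Robin version of Lieb's theorem~\cite{Lieb}, smooth truncations of $\Omega$, and eigenvalues with mixed boundary conditions.
It then combines a maximum principle on the narrow part with two limiting arguments, each ending in the Hopf lemma, on the ample part.
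We need none of these steps, and we never show that $u$ and $v$ are comparable.
The outside tools are the Harnack inequality, local elliptic estimates, and basic facts about Sobolev spaces.
We do not recover the decomposition itself, which has interest of its own.

\subsection*{Related works}
We mention only the results closest to ours.

\subsubsection*{Bounded domains}
Uniqueness on smooth bounded domains goes back to Rabinowitz~\cite{Rabinowitz} and Berestycki~\cite{Berestycki}.
For rough bounded domains, see~\cite{BG2,MT,RT}.

\subsubsection*{Unbounded domains}
Berestycki, Hamel, and Rossi~\cite{BHR} used eigenvalues of limit operators to prove uniqueness for heterogeneous equations in $\R^d$.
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{BG}, which is revisited in~\cite{BG2} as a case of the stable-compact method.

Recently, Rossi and Tough~\cite{RT} proved uniqueness with no spectral hypothesis when $d\le2+4/\ell$ and $g(s_1)-g(s_2)\ge c(s_2-s_1)^\ell$ for $0<s_1<s_2$ and some $c,\ell>0$.
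They also constructed domains in every dimension $d\ge7$ on which the Dirichlet problem for $f(s)=s-s^2$ has several positive bounded solutions.
Their uniqueness results do not contain Theorem~\ref{thm:main}, which allows any dimension and any strong-KPP reaction.

\subsubsection*{Sources of the argument}
Sliding by multiples is the classical device from bounded domains.
Lemma~\ref{lem:Barta} is Barta's inequality~\cite{Barta}.
Lemma~\ref{lem:lower} appears in~\cite[Section~4]{BG}, and the conventions on domains come from~\cite[Appendix~A]{BG}.
The energy identity in Lemma~\ref{lem:cube} also underlies the maximum principles in~\cite{Nordmann} and~\cite[Proposition~3.1]{BG}.
Turning a bounded subsolution into a test function is Shnol's idea (see~\cite{CFKS}), and localizing at a cost $O(R^{-2})$ is in the spirit of~\cite{Lieb} and of limit operator theory~\cite{LS}.
What we add is the application of this localization to $(t_nv-u)_+$ as $t_n\searrow t$, which yields both eigenvalue bounds on a single limit domain.
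All these lemmas are proved below.

\subsection*{Organization}
Section~\ref{sec:lambda} gives one upper and one lower bound for limit eigenvalues.
Section~\ref{sec:uniqueness} contains the localization and the proof of Proposition~\ref{prop:main}.
The appendix records the definitions and routine compactness facts for smooth domains.

\section{Bounds on the principal eigenvalue}\label{sec:lambda}

Let $D$ be a uniformly $\cC^{2,\gamma}$ open set.
We write $\cH(D)$ for the functions in $H^1(D)$ with bounded support and, if $\varrho=0$, zero trace.
Put $\beta\coloneqq(1-\varrho)/\varrho$ if $\varrho>0$ and $\beta\coloneqq0$ if $\varrho=0$, and define
\[
  Q_D(\psi)\coloneqq\int_D|\nabla\psi|^2+\beta\int_{\partial D}\psi^2\qquad\text{for }\psi\in\cH(D).
\]
We need only the easy half of the variational formula for $\lambda$.

\begin{lemma}\label{lem:Barta}
If $D$ is connected, then $\lambda(D,\varrho)\int_D\psi^2\le Q_D(\psi)$ for all $\psi\in\cH(D)$.
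\end{lemma}

\begin{proof}
By density, we may take $\psi\in\cC_c^\infty(\R^d)$, supported in $D$ if $\varrho=0$.
Let $\ell$ and $\phi$ be as in \eqref{eq:lambda}, and set $\xi\coloneqq\psi^2/(\phi+\delta)$ with $\delta>0$.
Green's formula (on inner parallel sets exhausting $D$) gives
\[
  \ell\int_D\phi\xi\le\int_D\nabla\phi\cdot\nabla\xi+\beta\int_{\partial D}\phi\xi.
\]
The right side is at most $Q_D(\psi)$, because $\phi\xi\le\psi^2$ and
\[
  \nabla\phi\cdot\nabla\xi=|\nabla\psi|^2-\Big|\nabla\psi-\frac{\psi\nabla\phi}{\phi+\delta}\Big|^2.
\]
Let $\delta\to0$ and take the supremum over $\ell$.
\end{proof}

In the next two lemmas, $\Omega_n\coloneqq\Omega-y_n$ converges to $\Omega_\infty$.
The first says that test functions confined to a fixed cube survive in the limit.

\begin{lemma}\label{lem:upper}
Let $\psi_n\in\cH(\Omega_n)$ be continuous and vanish outside a fixed cube, with $\int_{\Omega_n}\psi_n^2=1$ and $Q_{\Omega_n}(\psi_n)\le a$.
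Then there are a component $\Omega^*$ of $\Omega_\infty$ and a point $p\in\Omega^*$ such that $\lambda(\Omega^*,\varrho)\le a$ and $\psi_n(p)\ne0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
By uniform smoothness, the $\psi_n$ extend to a bounded sequence in $H^1(\R^d)$ supported in a fixed ball.
Along a subsequence, $\psi_n\to\psi$ weakly in $H^1$, strongly in $L^2$, and almost everywhere.
Since $\mathbf 1_{\Omega_n}\to\mathbf 1_{\Omega_\infty}$ almost everywhere,
\[
  \int_{\Omega_\infty}\psi^2=1\qquad\text{and}\qquad
  \int_{\Omega_\infty}|\nabla\psi|^2\le\liminf_{n\to\infty}\int_{\Omega_n}|\nabla\psi_n|^2.
\]
Locally, $\partial\Omega_n$ and $\partial\Omega_\infty$ are graphs of functions $h_n\to h$ in $\cC^1$.
By Cauchy--Schwarz, the traces of $\psi_n$ on these two graphs differ in $L^2(dx')$ by at most $\|h_n-h\|_\infty^{1/2}\|\nabla\psi_n\|_{L^2}$.
The trace map on the graph of $h$ is compact, so $\int_{\partial\Omega_n}\psi_n^2\to\int_{\partial\Omega_\infty}\psi^2$.
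Hence $\psi\in\cH(\Omega_\infty)$ and $Q_{\Omega_\infty}(\psi)\le a\int_{\Omega_\infty}\psi^2$.

Both sides of this inequality are sums over the components of $\Omega_\infty$.
So on some component $\Omega^*$ we have $\psi\not\equiv0$ and $Q_{\Omega^*}(\psi)\le a\int_{\Omega^*}\psi^2$.
Lemma~\ref{lem:Barta} gives $\lambda(\Omega^*,\varrho)\le a$.
Finally, take any $p\in\Omega^*$ at which $\psi_n(p)\to\psi(p)\neq0$.
\end{proof}

The second says that a vanishing solution leaves behind a positive solution of the linearized equation.

\begin{lemma}\label{lem:lower}
Let $u$ be a positive bounded solution of \eqref{eq:main}, and let $p$ lie in a component $\Omega^*$ of $\Omega_\infty$.
If $u(y_n+p)\to0$, then $\lambda(\Omega^*,\varrho)\ge f'(0)$.
\end{lemma}

\begin{proof}
Set $u_n\coloneqq u(y_n+\cdot)$ and $U_n\coloneqq u_n/u_n(p)$, so that $-\Delta U_n=g(u_n)U_n$ with uniformly bounded potentials.
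By the Harnack inequality and elliptic estimates (Lemma~\ref{lem:Harnack}), a subsequence of $U_n$ converges locally uniformly in $\Omega^*$ to some $U>0$, which satisfies $\cN U=0$ if $\varrho>0$.
Then $u_n=u_n(p)U_n\to0$ locally uniformly, so $-\Delta U=f'(0)U$.
Take $\phi=U$ in \eqref{eq:lambda}.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\subsection{Localization}
A bounded subsolution yields a test function on a cube whose size does not depend on the subsolution.
Write $K_R\coloneqq[-R,R]^d$.

\begin{lemma}\label{lem:cube}
Let $m\in\R$, and let $z\in\cC^2(\bar\Omega)$ be bounded and positive somewhere, with
\[
  -\Delta z\le mz\quad\text{in }\{z>0\}\qquad\text{and}\qquad\cN z\le0\quad\text{on }\partial\Omega.
\]
For each $R>0$, there are $y\in\R^d$ and a continuous $\psi\in\cH(\Omega)$, vanishing outside $\{z>0\}\cap(y+K_{2R})$, such that
\[
  \int_\Omega\psi^2=1\qquad\text{and}\qquad Q_\Omega(\psi)\le m+2^{d+1}R^{-2}.
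\]
\end{lemma}

\begin{proof}
The number $M\coloneqq\sup_{y\in\R^d}\int_{\Omega\cap(y+K_R)}z_+^2$ is positive and finite.
Choose $y$ for which the integral is at least $M/2$.
Take a Lipschitz cutoff $\chi$ that equals $1$ on $y+K_R$, vanishes outside $y+K_{2R}$, and satisfies $|\nabla\chi|\le1/R$.
Let $\psi\coloneqq\chi z_+\in\cH(\Omega)$, so that $\int_\Omega\psi^2\ge M/2$.

Multiply the inequality for $z$ by $\chi^2z_+$ and integrate by parts.
Since
\[
  \nabla z\cdot\nabla(\chi^2z_+)=|\nabla\psi|^2-z_+^2|\nabla\chi|^2
\]
and $K_{2R}$ is a union of $2^d$ translates of $K_R$, we obtain
\[
  Q_\Omega(\psi)-m\int_\Omega\psi^2\le\int_\Omega z_+^2|\nabla\chi|^2\le\frac{2^dM}{R^2}\le\frac{2^{d+1}}{R^2}\int_\Omega\psi^2.
\]
It remains to normalize $\psi$.
\end{proof}

As a first application, we check the standard fact that \emph{every positive bounded solution satisfies $u\le1$}.
Otherwise, fix $k$ with $1<k<S\coloneqq\sup u$, and let $c\coloneqq\min_{[k,S]}(-f)>0$.
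Then $z=u-k$ satisfies the hypotheses of Lemma~\ref{lem:cube} with $m=-c/S$.
For large $R$ this gives $Q_\Omega(\psi)<0$, which is absurd.

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $u$ and $v$ be distinct positive bounded solutions, labeled so that $u<v$ somewhere.
Then
\[
  t\coloneqq\inf_\Omega\frac uv\in[0,1).
\]
Choose $t_n\in(t,1)$ with $t_n\to t$, and set $z_n\coloneqq t_nv-u$.
Each $z_n$ is bounded and positive somewhere, and $\cN z_n=0$.
Where $z_n>0$ we have $u<v\le1$, so \eqref{eq:S} gives
\[
  -\Delta z_n=g(v)\,t_nv-g(u)\,u\le g(u)\,z_n\le f'(0)\,z_n.
\]

Given $\eps>0$, fix $R$ with $2^{d+1}R^{-2}\le\eps$.
Lemma~\ref{lem:cube}, applied to $z_n$, provides points $y_n$ and test functions $\psi_n$.
Pass to a subsequence along which $\Omega-y_n\to\Omega_\infty$, and apply Lemma~\ref{lem:upper} to the functions $\psi_n(y_n+\cdot)$.
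We obtain a component $\Omega^*$ of $\Omega_\infty$ and a point $p\in\Omega^*$ such that, along a further subsequence,
\begin{equation}\label{eq:upper}
  \lambda(\Omega^*,\varrho)\le f'(0)+\eps\qquad\text{and}\qquad u(y_n+p)<t_n\,v(y_n+p).
\end{equation}

By interior Schauder estimates, we may assume that $u(y_n+\cdot)$ and $v(y_n+\cdot)$ converge in $\cC^2$ near $p$ to $[0,1]$-valued solutions $u^*$ and $v^*$ of $-\Delta w=f(w)$.
The definition of $t$ gives $u^*\ge tv^*$, and \eqref{eq:upper} gives equality at $p$.
Thus $u^*-tv^*$ has an interior minimum at $p$.
Writing $s\coloneqq v^*(p)$, we find
\[
  0\le\Delta(u^*-tv^*)(p)=tf(s)-f(ts)=ts\,[g(s)-g(ts)].
\]
Since $t<1$, \eqref{eq:S} makes the right side negative unless $ts=0$.
Hence $u^*(p)=ts=0$, and Lemma~\ref{lem:lower} yields $\lambda(\Omega^*,\varrho)\ge f'(0)$.
Together with \eqref{eq:upper}, this shows that
\[
  \lambda(\Omega^*,\varrho)\in\Sigma(\Omega,\varrho)\cap[f'(0),f'(0)+\eps].\qedhere
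\]
\end{proof}

As $\eps$ is arbitrary, two distinct solutions force $f'(0)\in\bar\Sigma(\Omega,\varrho)$.
This proves Theorem~\ref{thm:main}.

\appendix
\section{Limits of domains and of positive solutions}

We recall the conventions of~\cite[Appendix~A]{BG} and justify the two standard compactness statements used above.
In orthonormal coordinates $(x',x_d)$, let $\Gamma_r\coloneqq\{|x'|<r,\ |x_d|<r\}$.
The \emph{hypograph} of $h$ is the set $\{x_d<h(x')\}$.

\begin{definition}\label{def:smooth}
An open set $D$ is \emph{uniformly $\cC^{2,\gamma}$} if there are $r\in(0,1]$ and $L>0$ with the following property.
For each $x\in\R^d$, either $B_{r/8}(x)$ lies in $D$, or it misses $D$, or, in suitable coordinates centered at $x$, the set $D$ agrees in $\Gamma_r$ with the hypograph of a function $h$ such that $|h|\le r/4$ and $\|h\|_{\cC^{2,\gamma}}\le L$.

Fix $\alpha\in(0,\gamma)$, and let $D_n$ and $D$ be such sets with common constants.
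We write $D_n\to D$ if each $x\in\R^d$ satisfies one of the following for all large $n$: the ball $B_{r/16}(x)$ lies in both $D_n$ and $D$; it misses both; or, in fixed coordinates centered at $x$, the sets $D_n$ and $D$ agree in $\Gamma_{r/2}$ with the hypographs of functions $h_n$ and $h$, where $h_n\to h$ in $\cC^{2,\alpha}$.
\end{definition}

\begin{lemma}\label{lem:domains}
Every sequence of translates of $\Omega$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Fix a countable dense set of centers.
By diagonal extraction, we can arrange that at each center the same one of the three alternatives holds for all large $n$.
In the third case, we can also arrange that the coordinate frames converge and, by Arzel\`a--Ascoli, that the graph functions converge in $\cC^{2,\alpha}$.
In the limiting frame, the implicit function theorem again represents the boundaries as convergent graphs in any slightly smaller cylinder.
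These local limits agree on overlaps, being limits of the same sets, so they define an open set.
It inherits the constants $r$ and $L$.
Every point is within $r/16$ of a center, so we have convergence in the sense of Definition~\ref{def:smooth}.
\end{proof}

We next use two classical estimates.
The first is the Harnack inequality~\cite[Theorem~8.20]{GT}: a nonnegative weak solution in $B_{4s}$ of a uniformly elliptic divergence-form equation with bounded measurable coefficients satisfies $\sup_{B_s}U\le C\inf_{B_s}U$.
The second is the local estimate
\begin{equation}\label{eq:Lq}
  \|U\|_{W^{2,q}(E')}\le C\big(\|\Delta U\|_{L^q(E)}+\|U\|_{L^q(E)}\big),\qquad 1<q<\infty.
\end{equation}
It holds for concentric balls $E'\Subset E$ \cite[Theorem~9.11]{GT}.
It also holds for their intersections with a $\cC^{2,\gamma}$ hypograph on whose boundary $\partial_\nu U+\beta U=0$ \cite[Section~15]{ADN}.
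The constants depend only on $d$, $q$, the radii, and the bounds on the coefficients and the graph.

\begin{lemma}\label{lem:Harnack}
Let $D_n\to D$, and let $p$ lie in a component $D^*$ of $D$.
Suppose $U_n\in\cC^2(\bar D_n)$ are positive in $D_n$ and satisfy
\[
  -\Delta U_n=c_nU_n,\qquad\cN U_n=0,\qquad U_n(p)=1,\qquad\sup_n\|c_n\|_\infty<\infty.
\]
Then a subsequence converges in $\cC^1_{\loc}(D^*)$ to a positive function $U$.
If $\varrho>0$, then $U$ is $\cC^1$ up to $\partial D^*$ and $\cN U=0$.
\end{lemma}

\begin{proof}
The Harnack inequality bounds $U_n$ above and away from zero on compact subsets of $D^*$.
Then \eqref{eq:Lq} with $q>d$ gives the first claim.

Let $\varrho>0$.
Near a point of $\partial D^*$, flatten $\partial D_n$ by replacing $x_d$ with $x_d-h_n(x')$.
For test functions $\xi$ supported in a small fixed cylinder, the problem becomes
\[
  \int_{\{x_d<0\}}\big[A_n\nabla U_n\cdot\nabla\xi+b_n\,\partial_d(U_n\xi)-c_nU_n\xi\big]=0.
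\]
Here $A_n$ is bounded and uniformly elliptic, and we have written the Robin term as a volume integral with $b_n(x')\coloneqq\beta\sqrt{1+|\nabla h_n|^2}$.
The even reflection of $U_n$ in $x_d$ therefore solves a divergence-form equation in the whole cylinder, with uniform bounds on the coefficients and the ellipticity.
The Harnack inequality now bounds $U_n$ up to the boundary.
By \eqref{eq:Lq}, the flattened functions converge in $\cC^1$ up to $\{x_d=0\}$, and the boundary condition passes to the limit.
\end{proof}

\end{document}
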